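\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[$\M_{r,n}$ and diagonals of a plane partition]{The moduli space of sheaves and the diagonals of a plane partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Buryak computed the classes of the torus fixed components of the moduli space of framed sheaves on the projective plane. We give a short proof of his formula. Any two neighbouring diagonals of a plane partition form a chain, so every component is a fibre product of ordinary flag varieties, and the formula can be read off factor by factor.
\end{abstract}

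\maketitle

\section{Introduction}

By a plane partition we mean an array $\pi=(\pi_{k,l})_{k,l\ge 0}$ of nonnegative integers that is nonincreasing in each index and has a finite sum $|\pi|$. We write $\mathcal P$ for the set of these arrays. M.~Vuleti\'c \cite{Vuletic} introduced weights $F_\pi(q,t)$ for which
\begin{gather}\label{eq:Vuletic}
\sum_{\pi\in\mathcal P}F_{\pi}(q,t)s^{|\pi|}=\prod_{n\ge 1}\prod_{m\ge 0}\left(\frac{1-ts^nq^m}{1-s^nq^m}\right)^n.
\end{gather}
The case $q=t$ is MacMahon's formula.

A.~Buryak \cite{Buryak} found the weights $F_\pi(q,0)$ in the geometry of the moduli space $\M_{r,n}$ of framed sheaves on $\bP^2$. His main result, Theorem~\ref{theorem:class} below, gives the class of each torus fixed component of $\M_{r,n}$ in the Grothendieck ring of varieties. His proof cuts $\pi$ into rows. One induction computes the class of a variety of commuting surjections attached to two neighbouring rows, a second induction assembles the rows, and the result is divided by the class of a product of general linear groups.

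In this note we cut $\pi$ into diagonals. A fixed point is a family of subspaces of $\C^r$ indexed by the boxes $(k,l)$. Two neighbouring diagonals, unlike two neighbouring rows, form a totally ordered set, so the subspaces on them are simply a flag. Hence the component is a fibre product of flag varieties over flag varieties, and there is no auxiliary class to compute. The flags on pairs of diagonals give the denominators of the formula, and the flags on single diagonals give the numerators.

The closest work after \cite{Buryak} is that of Y.~Huang, R.~Jiang and A.~Oblomkov \cite{HJO}. In their study of Quot schemes of curve singularities they show that the flag variety of a rectangular grid poset is an iterated Grassmann bundle. Our varieties $X(\pi)$ are of this kind, so their theorem offers another route to Theorem~\ref{theorem:class}, and we claim no novelty for the existence of such a bundle structure. (We have compared our argument with the description of that theorem in the introduction of \cite{HJO}, not with its proof.) The simplification we propose is the presentation \eqref{eq:fibre product}. It merely regroups the defining conditions of $X(\pi)$, and it makes a box-by-box construction unnecessary.

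Slicing a plane partition along diagonals is the idea of A.~Okounkov and N.~Reshetikhin \cite{OR}, and it also underlies \cite{Vuletic}. Fibre products of flag varieties are a familiar model of Bott--Samelson varieties, see \cite{Magyar}. Grids of subspaces are used in \cite{Cibotaru} to resolve Schubert varieties.

\subsection{The weights $F_\pi(q,t)$}

Put $[N]!_q=\prod_{m=1}^N(1-q^m)$ and
$$
f(N,m)=\prod_{p=0}^{N-1}\frac{1-q^pt^{m+1}}{1-q^{p+1}t^m}.
$$
The weights in \eqref{eq:Vuletic} are
$$
F_\pi(q,t)=\prod_{k,l,m\ge 0}\frac{f(\pi_{k,l}-\pi_{k+m+1,l+m},m)\,f(\pi_{k,l}-\pi_{k+m,l+m+1},m)}{f(\pi_{k,l}-\pi_{k+m,l+m},m)\,f(\pi_{k,l}-\pi_{k+m+1,l+m+1},m)}.
$$
At $t=0$ we have $f(N,0)=1/[N]!_q$ and $f(N,m)=1$ for $m\ge 1$. Thus
\begin{gather}\label{eq:F}
F_\pi(q,0)=\prod_{k,l\ge 0}\frac{[\pi_{k,l}-\pi_{k+1,l+1}]!_q}{[\pi_{k,l}-\pi_{k+1,l}]!_q\,[\pi_{k,l}-\pi_{k,l+1}]!_q}.
\end{gather}

\subsection{Classes of flag varieties}\label{subsection:flags}

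We write $[X]$ for the class of $X$ in the Grothendieck ring $K_0(\nu_\C)$ of complex quasi-projective varieties, and $\bL$ for the class of the affine line. The class of a Zariski locally trivial bundle is the product of the classes of its base and its fibre. We need two standard facts.

\smallskip
(a) Let $r\ge a_0\ge a_1\ge\ldots$ be integers, almost all zero. The variety of flags $K_0\subset K_1\subset\ldots\subset\C^r$ with $\operatorname{codim}K_m=a_m$ is irreducible. By the Schubert decomposition its class is the Gaussian multinomial coefficient
\begin{gather}\label{eq:flag}
\frac{[r]!_\bL}{[r-a_0]!_\bL}\prod_{m\ge 0}\frac{1}{[a_m-a_{m+1}]!_\bL}.
\end{gather}

(b) Let $Z\to D$ be the map of flag varieties that forgets some of the $K_m$. To restore them is to choose a flag in each successive quotient of the remaining flag, and these quotients are vector bundles on $D$. So the map is Zariski locally trivial, and its fibre is a product of flag varieties. By (a), the class of the fibre is $[Z]/[D]$.

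\smallskip
Here and below, an expression with fractions is first simplified to a polynomial and then evaluated at $\bL$. We never cancel a factor in $K_0(\nu_\C)$, where $\bL$ is a zero divisor \cite{Borisov}.

\subsection{Fixed components of the moduli space}

The variety $\M_{r,n}$ parametrizes torsion free sheaves on $\bP^2$ of rank $r$ with $c_2=n$, equipped with a trivialization along the line at infinity. Rescaling the two affine coordinates gives an action of $T=(\C^*)^2$ on it. The fixed locus $\M_{r,n}^T$ is a disjoint union of closed subvarieties $\M_{r,n}^T(\pi)$, one for each $\pi\in\mathcal P$ with $|\pi|=n$ and $\pi_{0,0}\le r$. They are defined in Section~\ref{subsection:fixed points}.

\begin{theorem}[\cite{Buryak}]\label{theorem:class}
Each variety $\M_{r,n}^T(\pi)$ is irreducible, and in $K_0(\nu_\C)$ we have
$$
\left[\M_{r,n}^T(\pi)\right]=\frac{[r]!_{\bL}}{[r-\pi_{0,0}]!_{\bL}}\prod_{k,l\ge 0}\frac{[\pi_{k,l}-\pi_{k+1,l+1}]!_{\bL}}{[\pi_{k,l}-\pi_{k+1,l}]!_{\bL}\,[\pi_{k,l}-\pi_{k,l+1}]!_{\bL}}.
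$$
\end{theorem}

As in \cite{Buryak}, a class with $r=\infty$ means the limit in $\Z[[\bL]]$ of the classes with finite $r$.

\begin{corollary}[\cite{Buryak}]
We have $\left[\M_{\infty,n}^T(\pi)\right]=F_\pi(\bL,0)$ and
$$
\sum_{n\ge 0}\left[\M_{\infty,n}^T\right]s^n=\prod_{n\ge 1}\prod_{m\ge 0}\frac{1}{(1-\bL^ms^n)^n}.
$$
\end{corollary}
\begin{proof}
The factor $[r]!_\bL/[r-\pi_{0,0}]!_\bL$ tends to $1$. Now use \eqref{eq:F} for the first equality and \eqref{eq:Vuletic} for the second.
\end{proof}

\subsection{A combinatorial identity}

Let $\chi(\pi)=\sum_{k,l\ge 0}\pi_{k,l}(\pi_{k,l}-\pi_{k,l+1})$. The remaining result of \cite{Buryak} is the following application of Theorem~\ref{theorem:class}.

\begin{theorem}[\cite{Buryak}]\label{theorem:identity}
For every $r\ge 1$,
$$
\sum_{\substack{\pi\in\mathcal P\\ \pi_{0,0}\le r}}s^{|\pi|}q^{\chi(\pi)}\frac{[r]!_q}{[r-\pi_{0,0}]!_q}F_\pi(q,0)=\prod_{n\ge 1}\prod_{m=1}^r\frac{1}{1-q^ms^n}.
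$$
Letting $r\to\infty$, one gets $\sum_{\pi\in\mathcal P}s^{|\pi|}q^{\chi(\pi)}F_\pi(q,0)=\prod_{m,n\ge 1}(1-q^ms^n)^{-1}$.
\end{theorem}

The original proof uses the Bia\l ynicki-Birula decomposition of $\M_{r,n}$, the tangent weights at the fixed points, and the known generating series of the classes $[\M_{r,n}]$. We show that Durfee squares are enough.

\subsection{Organization of the paper}

Section~\ref{section:moduli} describes the fixed points as families of subspaces and then proves Theorem~\ref{theorem:class}. Theorem~\ref{theorem:identity} is proved in Section~\ref{section:identity}. The two sections are independent of each other, and neither uses a result of \cite{Buryak} or \cite{HJO}.

\section{The fixed locus of $\M_{r,n}$}\label{section:moduli}

\subsection{Quiver description}

We start from the standard model of $\M_{r,n}$, see \cite[Theorem 2.1]{Nakajima} and \cite[Section 2]{NY}. Consider linear maps
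$$
B_1,B_2\colon\C^n\to\C^n,\qquad i\colon\C^r\to\C^n,\qquad j\colon\C^n\to\C^r
$$
with $[B_1,B_2]+ij=0$. Such a quadruple is called stable if the image of $i$ generates $\C^n$ under $B_1$ and $B_2$. Then $\M_{r,n}$ is the geometric quotient of the variety of stable quadruples by $GL_n(\C)$. The groups $GL_n(\C)$ and $T$ act by
\begin{align*}
g\cdot(B_1,B_2,i,j)&=(gB_1g^{-1},gB_2g^{-1},gi,jg^{-1}),\\
(t_1,t_2)\cdot(B_1,B_2,i,j)&=(t_1B_1,t_2B_2,i,t_1t_2j).
\end{align*}

\subsection{Fixed points as families of subspaces}\label{subsection:fixed points}

For $\pi\in\mathcal P$ with $\pi_{0,0}\le r$, let $X(\pi)$ be the variety of families $(K_{k,l})_{k,l\ge 0}$ of subspaces of $\C^r$ such that $\operatorname{codim}K_{k,l}=\pi_{k,l}$ and
\begin{gather}\label{eq:inclusions}
K_{k,l}\subset K_{k+1,l},\qquad K_{k,l}\subset K_{k,l+1}.
\end{gather}
It is closed in a finite product of Grassmannians. The next lemma is the usual weight decomposition at a fixed point, as in \cite[Section 2.2]{Buryak}, written in terms of kernels.

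\begin{lemma}\label{lemma:kernels}
The rule $K_{k,l}=\ker(B_1^kB_2^li)$ identifies $\M_{r,n}^T$ with the disjoint union of the varieties $X(\pi)$ with $|\pi|=n$ and $\pi_{0,0}\le r$.
\end{lemma}
\begin{proof}
A point of $\M_{r,n}^T$ is fixed by $(2,3)\in T$, so some $g\in GL_n(\C)$ satisfies
$$
gB_1g^{-1}=2B_1,\qquad gB_2g^{-1}=3B_2,\qquad gi=i,\qquad jg^{-1}=6j.
$$
Let $V_{k,l}$ be the sum of the images of the maps $wi$, where $w$ runs over the products of $k$ factors $B_1$ and $l$ factors $B_2$. Then $g$ acts on $V_{k,l}$ by $2^k3^l$. These numbers are distinct, so stability gives $\C^n=\bigoplus_{k,l\ge 0}V_{k,l}$. None of them equals $1/6$, so $j=0$. Hence $B_1$ and $B_2$ commute. It follows that \eqref{eq:inclusions} holds and that $B_1^kB_2^li$ identifies $\C^r/K_{k,l}$ with $V_{k,l}$. The maps $i$, $B_1$, $B_2$ become the natural projections
$$
\C^r\to\C^r/K_{0,0},\quad \C^r/K_{k,l}\to\C^r/K_{k+1,l},\quad \C^r/K_{k,l}\to\C^r/K_{k,l+1}.
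$$

Conversely, for any family in $X(\pi)$ these projections and $j=0$ form a stable quadruple on $\bigoplus\C^r/K_{k,l}$ with the given kernels. Its class is $T$-fixed, since $(t_1,t_2)$ acts on the quadruple as the operator $g$ equal to $t_1^kt_2^l$ on $\C^r/K_{k,l}$.

The two constructions are mutually inverse. The second is a morphism because the spaces $\C^r/K_{k,l}$ form vector bundles on $X(\pi)$, and its image is closed because $X(\pi)$ is projective. On this image the first is a morphism, because each $B_1^kB_2^li$ has constant rank there.
\end{proof}

The subvariety $\M_{r,n}^T(\pi)$ is defined by the conditions $\dim V_{k,l}=\pi_{k,l}$. (In \cite{Buryak} the weight space $V_{k,l}$ is denoted by $V_{-k,-l}$.) By the lemma, $\M_{r,n}^T(\pi)\cong X(\pi)$.

\subsection{Proof of Theorem \ref{theorem:class}}

For $d\in\Z$, the $d$-th \emph{diagonal} is the set of boxes $(k,l)$ with $k-l=d$. The $d$-th \emph{zigzag} is the union of the diagonals $d$ and $d+1$. Each inclusion in \eqref{eq:inclusions} joins two neighbouring diagonals, so it belongs to exactly one zigzag. Grouped by zigzags, the conditions \eqref{eq:inclusions} say precisely that for every $d\ge 0$ the sequences
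\begin{gather*}
K_{d,0}\subset K_{d+1,0}\subset K_{d+1,1}\subset K_{d+2,1}\subset K_{d+2,2}\subset\ldots,\\
K_{0,d}\subset K_{0,d+1}\subset K_{1,d+1}\subset K_{1,d+2}\subset K_{2,d+2}\subset\ldots
\end{gather*}
are flags. These are the zigzags $d$ and $-d-1$.

So a point of $X(\pi)$ is a choice of a flag on every zigzag, such that consecutive flags agree on their common diagonal. Let $Z_d$ and $D_d$ be the varieties of flags on the $d$-th zigzag and on the $d$-th diagonal, with the codimensions prescribed by $\pi$. Since $\pi$ vanishes on the diagonals with $|d|\ge n$, we have
\begin{gather}\label{eq:fibre product}
X(\pi)=Z_{-n}\times_{D_{-n+1}}Z_{-n+1}\times_{D_{-n+2}}\cdots\times_{D_n}Z_n.
\end{gather}
Read this from left to right, starting from the point $D_{-n}$. Attaching the factor $Z_d$ means pulling back the bundle $Z_d\to D_d$. By Section~\ref{subsection:flags}, the variety $X(\pi)$ is therefore irreducible, and
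$$
[X(\pi)]=\prod_{d\in\Z}\frac{[Z_d]}{[D_d]},
$$
where almost all $Z_d$ and $D_d$ are points.

Now substitute \eqref{eq:flag}, which has one factor for each step of a flag and one for its first box.
\begin{itemize}
\item The steps of the zigzags are $(k,l)\to(k+1,l)$ and $(k,l)\to(k,l+1)$, each occurring once. They give the denominators $[\pi_{k,l}-\pi_{k+1,l}]!_\bL$ and $[\pi_{k,l}-\pi_{k,l+1}]!_\bL$.
\item The steps of the diagonals are $(k,l)\to(k+1,l+1)$, each occurring once. They give the numerators $[\pi_{k,l}-\pi_{k+1,l+1}]!_\bL$.
\item One diagonal and one zigzag begin at each box with $kl=0$, except that two zigzags begin at $(0,0)$. So the factors of the first boxes leave only $[r]!_\bL/[r-\pi_{0,0}]!_\bL$.
\end{itemize}
The product of these is the required formula.\qed

\section{Proof of Theorem \ref{theorem:identity}}\label{section:identity}

For integers $a\ge b\ge c\ge 0$ put
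$$
h_z(a)=\prod_{m=1}^a\frac{1}{1-q^mz},\qquad
w_z(a,b,c)=(zq^b)^{b-c}\frac{[a-c]!_q}{[a-b]!_q\,[b-c]!_q}.
$$
We use the classical identity
\begin{gather}\label{eq:Durfee}
\sum_{b=c}^a w_z(a,b,c)\,h_z(b)=h_z(a).
\end{gather}
To check it for $c=0$, note that $h_z(a)$ counts partitions with parts at most $a$, with $q$ marking the size and $z$ the number of parts. Such a partition splits into its $b\times b$ Durfee square, a diagram inside a $b\times(a-b)$ rectangle, and a partition with parts at most $b$. This gives the left-hand side. The general case follows by replacing $a,b,z$ with $a-c,b-c,zq^c$ and multiplying by $h_z(c)$. We will iterate \eqref{eq:Durfee}, in the manner of the successive Durfee squares of G.~Andrews \cite{Andrews}.

Set $\pi_{-1,l}=r$. The summand in Theorem~\ref{theorem:identity} is equal to
$$
W(\pi)=\prod_{k,l\ge 0}w_{s^{l+1}}(\pi_{k-1,l},\pi_{k,l},\pi_{k,l+1}).
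$$
Indeed, the monomials $(zq^b)^{b-c}$ multiply to $s^{|\pi|}q^{\chi(\pi)}$, because $|\pi|=\sum_{k,l\ge 0}(l+1)(\pi_{k,l}-\pi_{k,l+1})$. The ratios $[a-c]!_q/[a-b]!_q$ with $k=0$ telescope to $[r]!_q/[r-\pi_{0,0}]!_q$. The remaining factorials are those of \eqref{eq:F}.

Fix $N\ge 1$ and let
$$
S_N=\sum_\pi W(\pi)\prod_{l=0}^{N-1}h_{s^{l+1}}(\pi_{N-1,l}),
$$
where $\pi$ runs over the plane partitions with $\pi_{0,0}\le r$ supported in the square $0\le k,l<N$. Sum over $\pi_{N-1,0},\pi_{N-2,0},\ldots,\pi_{0,0}$ in this order, then treat the row $l=1$ in the same way, and so on. When we reach $b=\pi_{k,l}$, it ranges from $c=\pi_{k,l+1}$ to $a=\pi_{k-1,l}$, and $a\ge\pi_{k-1,l+1}\ge c$. The only factors that still involve $b$ are $w_z(a,b,c)h_z(b)$ with $z=s^{l+1}$. By \eqref{eq:Durfee}, the summation replaces them with $h_z(\pi_{k-1,l})$. Thus the whole row $l$ contributes $h_{s^{l+1}}(r)$, and
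$$
S_N=\prod_{n=1}^N h_{s^n}(r)=\prod_{n=1}^N\prod_{m=1}^r\frac{1}{1-q^ms^n}.
$$
If $|\pi|<N$, then $\pi$ is supported in the square and all $\pi_{N-1,l}$ vanish. Hence $S_N$ agrees with the left-hand side of Theorem~\ref{theorem:identity} modulo $s^N$. Since $N$ is arbitrary, the theorem follows.\qed

\end{document}
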